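\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ZX}{\Z\langle X\rangle}
\newcommand{\Ax}{\mathcal A}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\CNF}{CNF}

\title{A short proof of the ideal membership criterion\\ for operator statements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Hofstadler, Raab, and Regensburger, which characterises by ideal membership in a free algebra the quantifier-free statements about sums and compositions of morphisms that hold in all preadditive semicategories.
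The original proof combines a rewriting theorem for polynomials compatible with a quiver, Herbrand's theorem, and an analysis of a sequent calculus.
Ours uses none of these.

We show that every model of the axioms determines an ideal, namely the kernel of an evaluation map into a ring, and that every ideal determines a model, namely its quotient ring.
In both cases, an identity holds in the model precisely when its polynomial lies in the ideal.
The theorem follows at once.
\end{abstract}

\tableofcontents

\section{Introduction}

Rectangular matrices, bounded operators between Hilbert spaces, and homomorphisms of modules obey the same laws of arithmetic as the elements of a ring.
The difference is that a sum or product of two of them exists only if their domains and codomains match.
When operator identities are proven with noncommutative polynomials, these conditions are dropped.
This makes the problem accessible to computer algebra, but one has to show that dropping them neither produces false statements nor loses true ones.

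Gr\"obner bases were applied to matrix identities by Helton, Stankus, and Wavrik~\cite{HSW98}, who observed that the computations involved respect the formats of the matrices.
Raab, Regensburger, and Hossein Poor~\cite{RRH21} showed that ideal membership implies the corresponding operator identity, however the membership was obtained.
Hofstadler, Raab, and Regensburger~\cite{HRR22} then proved an equivalence that covers all boolean combinations of identities.
It is the main theorem of their paper and underlies their semi-decision procedure for first-order operator statements; see~\cite{BHR23} for an exposition with applications.
The only proof of this equivalence that we know is the one in~\cite{HRR22}.
There, one implication is derived from~\cite{RRH21}, and the other is obtained by following a formal proof through the rules of a sequent calculus.

In this work, we prove the same equivalence (Theorem~\ref{thm:main}) directly from the definitions.
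No result of~\cite{RRH21} or~\cite{HRR22} is used, and neither is any theorem of logic beyond the existence of conjunctive normal forms.
The idea is to give ill-formed products the value zero instead of showing that they can be avoided.
Then every polynomial can be evaluated, and the polynomials with value zero form an ideal.

The constructions we use are classical.
The ring formed by the morphisms of a preadditive category appears in the work of Gabriel~\cite{Gab62} and Mitchell~\cite{Mit72}, and the adjunction of a unit to a ring in that of Dorroh~\cite{Dor32}.
The closest precedent for our strategy is Kozen's theorem~\cite{Koz98} that universal formulas without $1$ carry over from Kleene algebras to typed Kleene algebras.
We owe to it the plan of embedding a typed structure without units into an untyped one with a unit.
Pous~\cite{Pou12} obtained related results by syntactic methods, including one for equations without hypotheses in typed rings.
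Using the quotient by the hypotheses as a counterexample is standard in the one-sorted case, see~\cite{Har07} for commutative rings, and the reduction of a disjunction to one of its members goes back to McKinsey~\cite{McK43}.
Our contribution is to observe that these ideas suffice to prove the theorem of~\cite{HRR22} in full.

In Section~\ref{sec:preliminaries}, we embed a preadditive semicategory into a ring, and in Section~\ref{sec:informal} we illustrate the argument on an example.
Section~\ref{sec:logic} recalls the logical setting.
Finally, in Section~\ref{sec:main}, we state and prove the theorem.
The entire proof consists of Proposition~\ref{prop:ring}, Lemmas~\ref{lem:model-to-ideal} and~\ref{lem:ideal-to-model}, and the three short paragraphs after Theorem~\ref{thm:main}.

\section{Algebraic preliminaries}
\label{sec:preliminaries}

Throughout, rings are associative and have a unit, ring homomorphisms preserve the unit, and ideals are two-sided.

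\subsection{Preadditive semicategories and rings}

\begin{definition}
A \emph{(small) preadditive semicategory} consists of a set $\bm O$ of objects, an abelian group $A_{u,v}$ of morphisms from $u$ to $v$ for all $u,v\in\bm O$, and biadditive maps
\[
  \circ\colon A_{v,w}\times A_{u,v}\to A_{u,w}\qquad (u,v,w\in\bm O)
\]
such that $a\circ(b\circ c)=(a\circ b)\circ c$ for all $a\in A_{v,w}$, $b\in A_{u,v}$, $c\in A_{t,u}$.
\end{definition}

Identity morphisms are not required, and $\bm O$ may be infinite.
The following fact is well known, cf.~\cite{Dor32,Gab62,Mit72}, but we include its proof.

\begin{proposition}\label{prop:ring}
For every small preadditive semicategory, there are a ring $R$ and injective group homomorphisms $\iota_{u,v}\colon A_{u,v}\to R$ such that
\[
  \iota_{u,w}(a\circ b)=\iota_{v,w}(a)\,\iota_{u,v}(b)
  \qquad\text{for all }a\in A_{v,w},\ b\in A_{u,v}.
\]
\end{proposition}

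\begin{proof}
Consider the external direct sum of abelian groups
\[
  R=\Z\oplus\bigoplus_{u,v\in\bm O}A_{u,v},
\]
and let $\iota_{u,v}$ be the inclusions of the summands, which we suppress from the notation.
We define a biadditive product on $R$ by prescribing it on pairs of summands.
Multiplication by $n\in\Z$, from either side, is taking the $n$-fold multiple.
For $a\in A_{v',w}$ and $b\in A_{u,v}$, we put $ab=a\circ b$ if $v'=v$, and $ab=0$ otherwise.
In both cases, $ab\in A_{u,w}$.

The element $1\in\Z$ is a unit, so it remains to check $(ab)c=a(bc)$, and we may take each factor from a single summand.
If one factor lies in $\Z$, the identity follows from biadditivity.
So let $a\in A_{v',w}$, $b\in A_{u',v}$, and $c\in A_{t,u}$.
Since $ab\in A_{u',w}$ and $bc\in A_{t,v}$, both sides are zero unless $v'=v$ and $u'=u$.
In that case, they are equal because $\circ$ is associative.
\end{proof}

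\subsection{Noncommutative polynomials}

For a set $X$, we write $\ZX$ for the ring of polynomials with integer coefficients in the noncommuting indeterminates $X$.
The ideal generated by $f_1,\dots,f_n$ is denoted by $(f_1,\dots,f_n)$; for $n=0$, it is $\{0\}$.
The only property of $\ZX$ that we need is that every map from $X$ to a ring $R$ extends to a ring homomorphism $\ZX\to R$.

\section{An informal introduction to the proof}
\label{sec:informal}

This section is only an illustration and is not used later.
Let $A\colon U\to V$ and $B\colon V\to U$ be linear maps with $ABA=A$, and let $J=(aba-a)\subseteq\Z\langle a,b\rangle$.
We cannot substitute $A$ and $B$ into an arbitrary polynomial, since $A^2$ and $A+B$ need not exist.
We can, however, substitute the block operators
\[
  a\mapsto\begin{pmatrix}0&0\\A&0\end{pmatrix},\qquad
  b\mapsto\begin{pmatrix}0&B\\0&0\end{pmatrix}
\]
on $U\oplus V$.
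This defines a ring homomorphism that sends $aba-a$ to zero and hence vanishes on all of $J$.
Thus $abab-ab\in J$ implies $ABAB=AB$, which is read off from the lower right block.
We never have to inspect how the membership was obtained.

On the other hand, $bab-b\notin J$, as one sees by setting $a=0$.
In the ring $\Z\langle a,b\rangle/J$, the assumption therefore holds while $bab=b$ fails.
A ring is a preadditive semicategory with one object, so $BAB=B$ does not follow from $ABA=A$.
These two arguments become Lemma~\ref{lem:model-to-ideal} and Lemma~\ref{lem:ideal-to-model}.

\section{Operator statements in many-sorted logic}
\label{sec:logic}

In this section, we recall the definitions of~\cite{HRR22}.

\subsection{Operator statements and universal truth}

We work in many-sorted first-order logic with equality $\approx$ as the only predicate.
We fix a signature $\Sigma$ whose sorts are the pairs $(u,v)\in\bm O\times\bm O$, where $\bm O$ is a set of object symbols.
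For all $u,v,w\in\bm O$, it contains a \emph{zero constant} $0_{u,v}$ of sort $(u,v)$ and the \emph{arithmetic function symbols}
\begin{align*}
  -_{u,v}&\colon (u,v)\to(u,v),\\
  +_{u,v}&\colon (u,v)\times(u,v)\to(u,v),\\
  \cdot_{u,v,w}&\colon (v,w)\times(u,v)\to(u,w),
\end{align*}
whose indices we usually omit.
It may contain further constant and function symbols.
Each variable and each constant has exactly one sort, and $s\approx t$ is a formula only if the terms $s$ and $t$ have the same sort.
The formulas over $\Sigma$ are called \emph{operator statements}.

An \emph{interpretation} $\II$ provides a nonempty set $A_{u,v}$ for each sort, and elements and functions of the appropriate sorts for all variables, constants, and function symbols.
It gives each term $t$ of sort $(u,v)$ a value $\II(t)\in A_{u,v}$, and it satisfies $s\approx t$ if and only if $\II(s)=\II(t)$.
Connectives and quantifiers have their usual meaning.

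The set $\Ax$ of \emph{axioms of preadditive semicategories} consists of the universal closures of
\begin{gather*}
  x+(y+z)\approx(x+y)+z,\quad x+y\approx y+x,\quad x+0\approx x,\quad x+(-x)\approx 0,\\
  x\cdot(y\cdot z)\approx(x\cdot y)\cdot z,\quad
  x\cdot(y+z)\approx x\cdot y+x\cdot z,\quad
  (x+y)\cdot z\approx x\cdot z+y\cdot z,
\end{gather*}
for all choices of sorts that make these formulas well-formed.
By a \emph{model}, we always mean an interpretation that satisfies $\Ax$.
Thus, an interpretation is a model exactly when the sets $A_{u,v}$, with the interpretations of $0,-,+,\cdot$, form a preadditive semicategory with object set $\bm O$.

\begin{definition}
An operator statement is \emph{universally true} if every model satisfies it.
\end{definition}

\subsection{Arithmetic operator statements}

An operator statement is \emph{arithmetic} if it contains no quantifiers and no function symbols other than the arithmetic ones.
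Let $X$ be a set of variables and constants, none of them a zero constant.
An \emph{arithmetic term over $X$} is a term built from elements of $X$ and zero constants by means of arithmetic function symbols.
An \emph{identity over $X$} is a formula $s\approx t$ with two such terms of the same sort.

\section{Universal truth and ideal membership}
\label{sec:main}

In this section, we recall how statements are translated into ideal memberships, and then we prove the theorem.

\subsection{Translation and idealisation}

Every arithmetic term $t$ over $X$ has a \emph{translation} $T(t)\in\ZX$, defined by $T(x)=x$ for $x\in X$ and
\begin{equation}\label{eq:translation}
\begin{aligned}
  T(0_{u,v})&=0, & T(-t)&=-T(t),\\
  T(s+t)&=T(s)+T(t), \qquad & T(s\cdot t)&=T(s)\,T(t).
\end{aligned}
\end{equation}

\begin{definition}
Consider an arithmetic clause
\begin{equation}\label{eq:clause}
  C=\bigvee_{j=1}^{n}s_j\not\approx t_j\ \vee\ \bigvee_{k=1}^{n'}p_k\approx q_k,
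\end{equation}
where $n=0$ or $n'=0$ is allowed.
Let $X_C$ be the set of variables and constants in $C$ other than the zero constants, and let
\[
  J_C=\bigl(T(s_1)-T(t_1),\dots,T(s_n)-T(t_n)\bigr)\subseteq\Z\langle X_C\rangle.
\]
The \emph{idealisation} $I(C)$ is the assertion that $T(p_k)-T(q_k)\in J_C$ for some $1\le k\le n'$.

For an arithmetic operator statement $\varphi$, fix a conjunctive normal form $\CNF(\varphi)$, that is, a conjunction of arithmetic clauses that is logically equivalent to $\varphi$.
The \emph{idealisation} $I(\varphi)$ is the assertion that $I(C)$ holds for every clause $C$ of $\CNF(\varphi)$.
\end{definition}

In~\cite{HRR22}, one particular conjunctive normal form is chosen.
Our proof applies to every choice.

\subsection{Characterising universal truth}

We compare models and ideals by means of the following notion.

\begin{definition}
A model $\II$ and an ideal $J\subseteq\ZX$ \emph{agree} if, for every identity $s\approx t$ over $X$,
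\[
  \II(s)=\II(t)\quad\Longleftrightarrow\quad T(s)-T(t)\in J.
\]
\end{definition}

\begin{theorem}[Hofstadler, Raab, and Regensburger~\cite{HRR22}]\label{thm:main}
For every arithmetic operator statement $\varphi$, the idealisation $I(\varphi)$ holds if and only if $\varphi$ is universally true.
\end{theorem}

\begin{proof}
A conjunction is universally true if and only if each of its members is.
Hence, it suffices to treat a clause $C$ as in~\eqref{eq:clause}.
Put $X=X_C$.

Assume that $I(C)$ holds, and let $\II$ be a model.
If $\II(s_j)\ne\II(t_j)$ for some $j$, then $\II$ satisfies $C$.
Otherwise, take an ideal $J$ that agrees with $\II$, which exists by Lemma~\ref{lem:model-to-ideal} below.
It contains all $T(s_j)-T(t_j)$, hence $J_C$, hence some $T(p_k)-T(q_k)$.
Thus $\II(p_k)=\II(q_k)$, and again $\II$ satisfies $C$.

Conversely, assume that $C$ is universally true.
Take a model $\II$ that agrees with $J_C$, which exists by Lemma~\ref{lem:ideal-to-model} below.
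Then $\II(s_j)=\II(t_j)$ for all $j$.
As $\II$ satisfies $C$, there is a $k$ with $\II(p_k)=\II(q_k)$, that is, with $T(p_k)-T(q_k)\in J_C$.
\end{proof}

It remains to prove the two lemmas.
In both, $X$ is any set of variables and constants that contains no zero constant.

\begin{lemma}\label{lem:model-to-ideal}
Every model $\II$ agrees with some ideal of $\ZX$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:ring} to the preadditive semicategory of $\II$.
For a term $t$ of sort $(u,v)$, put $[t]=\iota_{u,v}(\II(t))\in R$.
Since the maps $\iota_{u,v}$ are additive and turn compositions into products,
\[
  [0_{u,v}]=0,\qquad [-t]=-[t],\qquad [s+t]=[s]+[t],\qquad [s\cdot t]=[s][t].
\]
Let $h\colon\ZX\to R$ be the ring homomorphism with $h(x)=[x]$ for $x\in X$.
Comparing these rules with~\eqref{eq:translation}, we obtain by induction that $h(T(t))=[t]$ for every arithmetic term $t$ over $X$.
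If $s$ and $t$ are two such terms of the same sort $(u,v)$, then the injectivity of $\iota_{u,v}$ gives
\[
  \II(s)=\II(t)\iff[s]=[t]\iff T(s)-T(t)\in\ker h.
\]
So $\II$ agrees with the ideal $\ker h$.
\end{proof}

\begin{lemma}\label{lem:ideal-to-model}
Every ideal $J$ of $\ZX$ agrees with some model.
\end{lemma}

\begin{proof}
Let each $A_{u,v}$ be a separate copy of the ring $Q=\ZX/J$, and identify each copy with $Q$.
Interpret the arithmetic function symbols by the ring operations of $Q$, and each $x\in X$ by its class $x+J$.
Interpret all other variables and constants, including the zero constants, by $0$, and all other function symbols by zero functions.
The resulting interpretation $\II$ is a model, because the axioms $\Ax$ hold in every ring.
By induction using~\eqref{eq:translation}, we have $\II(t)=T(t)+J$ for every arithmetic term $t$ over $X$.
Hence, $\II(s)=\II(t)$ if and only if $T(s)-T(t)\in J$.
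\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
We compare the argument with earlier work.
\begin{enumerate}
  \item Lemma~\ref{lem:model-to-ideal} replaces the use of~\cite[Thm.~32]{RRH21} in~\cite{HRR22}.
  That theorem is proven by showing that rewriting preserves compatibility with a quiver.
  It is stated for categories, so its proof has to be re-examined for semicategories.
  It also covers other coefficient rings and quivers with repeated labels, which Theorem~\ref{thm:main} does not need and which we do not treat.

  \item Lemma~\ref{lem:ideal-to-model} replaces Herbrandisation, Herbrand's theorem, the completeness of the sequent calculus LK$^{=}$, and the verification that each of its quantifier-free rules preserves the truth of the idealisation.
  The semi-decision procedure of~\cite{HRR22} for statements with quantifiers or further function symbols is unchanged.
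  It still uses Herbrand's theorem and Ackermann's reduction to arrive at arithmetic statements.
\end{enumerate}
\end{remark}

\begin{remark}
The proof also explains two features of the theorem.
\begin{enumerate}
  \item Rings are enough as counterexamples.
  If $\varphi$ is not universally true, then $I(C)$ fails for one of its clauses $C$, and $\varphi$ is refuted by the model in which every sort is interpreted by $\Z\langle X_C\rangle/J_C$.

  \item Distinct zero morphisms may all be translated to $0$, since every $\iota_{u,v}$ sends zero to the zero of $R$.
  In contrast, identity morphisms are not sent to the unit of $R$, and they may not be translated to $1$.
  For example, $1\approx0\rightarrow x\approx0$ holds in every ring, but $\mathrm{id}_U=0$ does not force the endomorphisms of another object $V$ to vanish.
  This corresponds to the exclusion of $1$ in~\cite{Koz98}.
\end{enumerate}
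\end{remark}

\end{document}
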